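# The Widom formula as a lower bound for the entanglement entropy of interacting Fermi liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement entropy of a free Fermi gas in a region of size $L$ grows like $L^{d-1}\log L$, with a coefficient given by Widom's formula. The same formula has been predicted for interacting Fermi liquids. We prove the lower bound in this prediction, in every dimension and with the exact coefficient, however small the quasiparticle residue is. We also prove that every translation-invariant fermionic state whose momentum distribution jumps across a hypersurface violates the area law by at least a logarithm. Finally, without any Fermi liquid hypothesis, we prove the Widom lower bound for all ground states of lattice fermions with weak coupling $U$, with $\log L$ replaced by $\log\min(L,1/|U|)$.

## 1. Introduction

### 1.1 The problem and previous results

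Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain with piecewise $C^1$ boundary and inward unit normal $N(x)$. Let $F$ be a hypersurface in momentum space with unit normal $\nu(k)$. For a weight $w$ on $F$ put
$$
\mathcal W[w]=\frac1{(2\pi)^{d-1}}\int_{\partial\Omega}\int_F w(k)\,|N(x)\cdot\nu(k)|\,d\sigma(k)\,d\sigma(x),\qquad \mathcal W=\mathcal W[1].
$$
For $d=1$, $\Omega$ is an interval, $F$ is finite and $\sigma$ is counting measure. Write $S_L$ for the von Neumann entropy of a state restricted to $L\Omega$.

For the free Fermi gas with Fermi surface $F$ and $r$ spin states, Gioev and Klich [GK] predicted from a conjecture of Widom that
$$
S_L=\frac r{12}\,\mathcal W\,L^{d-1}\log L+o(L^{d-1}\log L).\tag{1}
$$
Lower bounds of this order were proved in [GK, Wo]. Helling, Leschke and Spitzer [HLS] proved the quadratic case of Widom's conjecture, which gives a lower bound with the right geometric factor. Sobolev [So] proved Widom's conjecture, and Leschke, Sobolev and Spitzer [LSS] proved (1) in $\mathbb R^d$. Recent work treats rough domains and test functions [FDSS, KD] and trapped gases [DL, MZ].

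All these results concern quasi-free states, whose entropy is the trace of a function of a one-particle operator. Swingle [Sw] and Ding, Seidel and Yang [DSY] argued, by renormalization group and bosonization methods, that (1) persists in interacting Fermi liquids, with no dependence on the quasiparticle residue. To my knowledge, not even a violation of the area law had been deduced rigorously from the presence of an interacting Fermi surface. The stability theorem of [VMV] covers only states obtained from a free one by a quasi-local unitary evolution.

### 1.2 Setting

We consider fermions $c_{x\mu}$, with $x\in\mathbb Z^d$ and $\mu=1,\dots,q$, and put $c(f)=\sum\overline{f_{x\mu}}\,c_{x\mu}$. Inner products are antilinear in the first argument, Fourier transforms are unitary, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Let
$$h(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda),\qquad \Lambda_L=L\Omega\cap\mathbb Z^d .$$

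All states are even. The one-particle density matrix $\gamma$ of a state $\omega$ is defined by $\omega(c(g)^*c(f))=\langle f,\gamma g\rangle$. If $\omega$ is translation invariant, $\gamma$ is the Fourier multiplier by a $q\times q$ matrix $0\le n(k)\le1$, the *momentum distribution*.

Throughout, $F$ is an embedded $C^1$ hypersurface of finite area with a continuous unit normal $\nu$, pointing from its "$-$" side to its "$+$" side. It need not be closed. We say that $n$ *has one-sided limits* on $F$ if, after a change on a null set, $n(k')\to n_\pm(k)$ whenever $k'\to k\in F$ from the $\pm$ side. The limits are then continuous on $F$, and uniform on its compact subsets. The *jump* is $\Delta=n_--n_+$.

Let $H$ be a translation-invariant, finite-range, number-conserving Hamiltonian with dynamics $\alpha_t$, and let $\omega$ be a translation-invariant ground state. Its *spectral function* is the family of positive matrix-valued measures $A_k$ defined by
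$$
\omega\big(\{\alpha_t(c(f)),c(g)^*\}\big)=\int \hat f(k)^*\Big(\int e^{-itE}A_k(dE)\Big)\hat g(k)\,dk .
$$
It is defined for every $k$ and is weakly continuous in $k$ (Section 6). The Green function is $G(k,z)=\int(z-E)^{-1}A_k(dE)$. The *quasiparticle residue* at $k\in F$ is $Z(k)=A_k(\{0\})$.

**Definition.** The ground state $\omega$ is a *Fermi liquid along $F$ with $r$ species* if it is pure, is invariant under translations and gauge transformations, has one-sided limits $n_\pm$ on $F$, and satisfies
$$
\Delta(k)=Z(k),\qquad \operatorname{rank}Z(k)\ge r\qquad(k\in F).\tag{2}
$$

The identity $\Delta=Z$ is Migdal's relation [Mi]. Lemma 8 shows that it follows from the textbook form $G(k,z)\sim Z/(z-\varepsilon(k))$ of the Green function. The definition assumes nothing about higher correlation functions, quasiparticle interactions or the size of $Z$.

### 1.3 Results

**Theorem 1.** *If $\omega$ is a Fermi liquid along $F$ with $r$ species, then*
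$$
\liminf_{L\to\infty}\frac{S_L}{L^{d-1}\log L}\ \ge\ \frac r{12}\,\mathcal W .
$$

The next theorem involves no Hamiltonian. It holds on $\mathbb Z^d$, and also on $\mathbb R^d$ for locally normal states.

**Theorem 2.** *(a) For every state and every bounded region $\Lambda$,*
$$
S(\Lambda)\ge 2\,\|1_\Lambda\,\gamma\,1_{\Lambda^c}\|_2^2 .
$$
*(b) If the state is translation invariant and $n$ has one-sided limits on $F$, then*
$$
\liminf_{L\to\infty}\frac{S_L}{L^{d-1}\log L}\ \ge\ \frac1{2\pi^2}\,\mathcal W\big[\|\Delta\|_2^2\big].
$$

For quasi-free states, bounds like (a) are known [HLS, BKE]. For mixed states, our proof gives the same bounds for the entanglement of formation, taken over decompositions into vectors of definite parity.

Feldman, Knörrer and Trubowitz constructed the zero-temperature Green functions of a class of interacting two-dimensional models and proved that $n$ jumps on the Fermi curve [FKT, Theorem I.5]. By (b), any state with that momentum distribution has $S_L\ge cL\log L$ for large $L$.

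The last theorem assumes nothing about the nature of the ground state. Let $\varepsilon$ be a real trigonometric polynomial with $0$ as a regular value, and let $F=\{\varepsilon=0\}\neq\emptyset$. Let $H_0$ be the free Hamiltonian with dispersion $\varepsilon$ for each of the $q$ components. Let $H_1$ be any even, translation-invariant, finite-range interaction. This includes the Hubbard model in every dimension, away from van Hove fillings.

**Theorem 3.** *Let $L\to\infty$ and $U=U(L)\to0$, and let $\omega$ be any ground state of $H_0+UH_1$. Then*
$$
S_L\ge\Big(\frac q{12}\,\mathcal W-o(1)\Big)L^{d-1}\log\min\big(L,|U|^{-1}\big).
$$
*Suppose in addition that $|U|\le1/L$, that $\omega$ is translation invariant, and that $\{\varepsilon\le0\}$ does not meet the boundary of $[-\pi,\pi]^d$. Then (1) holds with $r=q$.*

### 1.4 Sharpness and scope

*The constant in Theorem 1 is optimal for every $Z\in(0,1]$.* Take a spinless free gas satisfying (1), and add a decoupled spin at each site, realized as one fermion bound to two extra orbitals. Polarize the spins so that $\langle\sigma^z\rangle=\sqrt Z$, and conjugate by the on-site unitaries $(\sigma_x^z)^{c_x^*c_x}$, in the spirit of [NMS]. The residue becomes $Z$ and the entropy does not change.

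*No matching upper bound follows from the hypotheses of Theorem 1*, even if $F$ is the whole Fermi surface. If the added spins instead form critical XX chains, they contribute a further term of order $L^{d-1}\log L$, but no low-energy weight to $A_k$.

*The scale $1/|U|$ in Theorem 3 is optimal.* For $d=1$, a pairing term of strength $U$ makes the entropy saturate at $\frac13\log(1/|U|)+O(1)$ [IJK].

Deciding which lattice Hamiltonians have Fermi liquid ground states is a separate problem, which is not addressed here.

### 1.5 Method

Section 3 constructs about $L^{d-1}\log L$ pairs of wave packets that carry the entropy in (1). It uses the Mellin transform, as in Landau and Widom [LW].

Averaging $c_x$ over a long but fixed time gives a local field whose normalized momentum distribution jumps by almost $1$. Such filters are familiar from gapped systems [H+]. The filtered field is not canonical, but its smeared anticommutators are almost scalars, as in the theory of fluctuation operators [GVV].

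The main step is Proposition 7. It transfers all the packets simultaneously into exact fermion modes, using one unitary inside the region and one outside. Strong subadditivity then gives the sharp constant.

## 2. Proof of Theorem 2(a)

Let $\mathsf a_1,\dots,\mathsf a_{2M}$ and $\mathsf b_1,\dots,\mathsf b_{2M}$ be mutually anticommuting self-adjoint unitaries. Suppose that they belong to disjoint sets of modes $A$ and $B$ respectively, and that the $\mathsf b_l$ generate the algebra of $B$. The operators $e_l=i\,\mathsf a_l\mathsf b_l$ are commuting self-adjoint involutions.

**Lemma 4.** *If $\varrho$ is a product of even states $\varrho_A$ and $\varrho_B$, and $\tau_l\in\mathbb R$, then*
$$\varrho\Big(\prod_l(1+\tau_le_l)\Big)\le\prod_l(1+\tau_l^2)^{1/2}.$$

*Proof.* For an index set $J$, write $e_J,\mathsf a_J,\mathsf b_J$ for the ordered products. Then $\varrho(e_J)$ equals $\varrho_A(\mathsf a_J)\varrho_B(\mathsf b_J)$ times a phase depending only on $|J|$. It vanishes for odd $|J|$.

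Consider the linear anti-automorphism that fixes each $\mathsf b_l$ (compare the fermionic partial transpose of [SSR]). It commutes with the adjoint, so it preserves positivity. For even $|J|$ it multiplies $\mathsf b_J$ by $(-1)^{|J|/2}$. Composing $\varrho_B$ with it gives another product state $\varrho'$, with $\varrho(e_J)=i^{|J|}\varrho'(e_J)$ for all $J$. Hence
$$
\varrho\Big(\prod_l(1+\tau_le_l)\Big)=\varrho'\Big(\prod_l(1+i\tau_le_l)\Big).
$$
The operator on the right has norm $\prod_l(1+\tau_l^2)^{1/2}$. ∎

Let $f_1,\dots,f_M$ and $g_1,\dots,g_M$ be orthonormal families supported in $\Lambda$ and $\Lambda^c$, with $s_j=\langle f_j,\gamma g_j\rangle\ge0$. Since $0\le\gamma\le1$, we have $s_j\le\frac12$. We prove that
$$
S(\Lambda)\ge\sum_j\big[\log2-h(\tfrac12+s_j)\big].\tag{3}
$$
Each summand is at least $2s_j^2$. Part (a) then follows by taking singular value decompositions of finite-dimensional compressions of $1_\Lambda\gamma1_{\Lambda^c}$.

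Let $A$ consist of all modes in $\Lambda$, and $B$ of the modes $g_j$. Write
$$c(f_j)=\tfrac12(\mathsf a_{2j-1}+i\mathsf a_{2j}),\qquad c(g_j)=\tfrac12(-\mathsf b_{2j}+i\mathsf b_{2j-1}).$$
Then $c(f_j)^*c(g_j)+c(g_j)^*c(f_j)=\frac12(e_{2j-1}+e_{2j})$, so $\omega(e_{2j-1}+e_{2j})=4s_j$. For $\theta_j\in[0,1)$ put
$$
Y=\prod_j(1+\theta_je_{2j-1})^{1/2}(1+\theta_je_{2j})^{1/2}.
$$
If $\theta=2\tau/(1+\tau^2)$ with $0\le\tau<1$, then $(1+\theta e_l)^{1/2}=(1+\tau e_l)/\sqrt{1+\tau^2}$. By Lemma 4, $\varrho(Y)\le1$ for every mixture $\varrho$ of products of even states.

Let $\psi$ be a vector state of $AB$ of definite parity. It has a Schmidt decomposition $\psi=\sum\sqrt{p_m}\,\phi_m\otimes\chi_m$ in which every factor has definite parity. As in [VP], let $\varrho$ be the mixture of the states $\phi_m\otimes\chi_m$ with weights $p_m$. The relative entropy $D(\psi\|\varrho)$ equals $-\sum p_m\log p_m=S_\psi(A)$.

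Now measure all the $e_l$. Monotonicity of relative entropy and the classical Gibbs inequality give
$$
S_\psi(A)\ge\langle\psi,(\log Y)\psi\rangle-\log\varrho(Y)\ge\langle\psi,(\log Y)\psi\rangle .
$$
The restriction of $\omega$ to $AB$ is a mixture of such vector states. By concavity of entropy,
$$
S(\Lambda)\ge\omega(\log Y)=\sum_j\big[(\tfrac12+s_j)\log(1+\theta_j)+(\tfrac12-s_j)\log(1-\theta_j)\big].
$$
Letting $\theta_j\to2s_j$ proves (3). ∎

## 3. Wave packets

To two vectors $f,g$ and a number $\lambda\in[0,1]$ we associate
$$
u^-=\sqrt\lambda\,f+\sqrt{1-\lambda}\,g,\qquad u^+=\sqrt{1-\lambda}\,f-\sqrt\lambda\,g.\tag{4}
$$
If $f,g$ are orthonormal, $u^-$ is occupied and $u^+$ is empty, then the entanglement entropy between the modes $f$ and $g$ is $h(\lambda)$.

### 3.1 One-dimensional profiles

For $T\ge1$ let $\mathcal T=\frac{2\pi}T\mathbb Z\cap[-T^{1/8},T^{1/8}]$. For $t\in\mathcal T$ put
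$$
\lambda_t=\frac1{1+e^{2\pi t}},\qquad \varphi_t(y)=T^{-1/2}y^{-1/2+it}\,1_{[1,e^T]}(y),\qquad \psi_t(y)=i\varphi_t(-y).
$$
The functions $\varphi_t,\psi_t$ are orthonormal in $L^2(\mathbb R)$. Since $\int_0^1\frac{h(\lambda)}{\lambda(1-\lambda)}d\lambda=\pi^2/3$, Riemann sums give, as $T\to\infty$,
$$
\sum_{t}h(\lambda_t)=\frac T{12}+o(T),\qquad\sum_t\lambda_t(1-\lambda_t)=\frac T{4\pi^2}+o(T),\qquad|\mathcal T|=O(T^{9/8}).\tag{5}
$$

**Lemma 5.** *Form $u_t^\pm$ from $(\varphi_t,\psi_t,\lambda_t)$ by (4). Then $\int_0^\infty|\hat u_t^-|^2\le6/T$ and $\int_{-\infty}^0|\hat u_t^+|^2\le6/T$.*

*Proof.* The functions $u_t^-$ and $u_t^+$ are the restrictions to $1\le|y|\le e^T$ of
$$
(\lambda_t/T)^{1/2}(y-i0)^{-1/2+it}\qquad\text{and}\qquad((1-\lambda_t)/T)^{1/2}(y+i0)^{-1/2+it}.
$$
Both of these have modulus at most $(T|y|)^{-1/2}$ on $\mathbb R$. Multiply the first by
$$\theta(y)=\frac{y}{(y-i)(1+ie^{-T}y)}$$
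and the second by $\overline{\theta(y)}$. The products lie in the Hardy spaces of the lower and upper half-planes. Their Fourier transforms are therefore supported in $(-\infty,0]$ and $[0,\infty)$ respectively.

The difference $|\theta(y)-1_{\{1\le|y|\le e^T\}}|$ is at most $|y|$ for $|y|<1$, at most $e^T/|y|$ for $|y|>e^T$, and at most $|y|^{-1}+e^{-T}|y|$ in between. Its square has integral at most $6$ against $dy/|y|$. ∎

### 3.2 Packets along the boundary

In the next proposition $o(1)$ refers to $L\to\infty$ and is uniform in the packet. Implied constants may depend on all fixed data, including $T$. The *Fourier mass* of $f$ in a set is the integral of $|\hat f|^2$ over that set.

**Proposition 6.** *Fix $T\ge1$, a bounded continuous weight $w\ge0$ on $F$, and $0<W<\mathcal W[w]$. Let $\xi=\xi(L)\le L$ tend to infinity. There is a compact set $F_0\subset F$ with the following property. For large $L$ there are a finite set $I$, points $k_i\in F_0$, and compactly supported scalar functions $f_{it},g_{it}$ on $\mathbb Z^d$ (or on $\mathbb R^d$), for $i\in I$ and $t\in\mathcal T$, such that:*

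**(P1)** *$\sum_iw(k_i)\ge WL^{d-1}(\log\xi)/(T+2)$ and $|I|=O(L^{d-1}\log\xi)$.*

**(P2)** *The $f_{it}$ are supported inside $L\Omega$ and the $g_{it}$ outside. The distance of the supports from $\partial(L\Omega)$ tends to infinity.*

**(P3)** *The operator $V$ whose columns are all the $f_{it}$ and $g_{it}$ satisfies*
$$\|V\|=O(1),\qquad\|V^*V-1\|_2^2=o(|I|),\qquad\sup_x\sum_{i,t}\big(|f_{it}(x)|^2+|g_{it}(x)|^2\big)=o(1).$$

**(P4)** *Each packet has norm $1+o(1)$. For every fixed $\rho>0$, it has Fourier mass $o(1)$ outside the ball $B(k_i,\rho)$.*

**(P5)** *Fix $K\ge0$ and a small $\rho>0$. Let $D_i^\pm$ be the set of $k\in B(k_i,\rho)$ on the $\pm$ side with $\operatorname{dist}(k,F)\ge K/\xi$. The vectors $u_{it}^\pm$ formed from $(f_{it},g_{it},\lambda_t)$ have Fourier mass at most $7/T+o(1)$ outside $D_i^\pm$.*

*Proof.* We first work on $\mathbb R^d$. For $d=1$, all primed variables are absent.

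*Choice of a slope.* Consider the probability measures
$$
|\hat1_{[0,1]^{d-1}}(\zeta')|^2\,|\hat u_t^\pm(\zeta_d)|^2\,d\zeta.\tag{6}
$$
By Lemma 5, we can choose $0<\eta<1/(2\sqrt d)$ so small that, for each $t\in\mathcal T$, they give mass at least $1-7/T$ to the set
$$
\pm\zeta_d>\eta(1+|\zeta'|).\tag{7}
$$
We also require $(1-\eta)\mathcal W[w]>W$.

*Charts.* Let $x_0$ be a $C^1$ point of $\partial\Omega$ and let $k_0\in F$. Suppose that their normals $N,\nu$ satisfy $N\cdot\nu\ne0$. Take an orthonormal basis $\mathsf t_1,\dots,\mathsf t_{d-1}$ of $N^\perp$, and define linear coordinates $y$ and $p$ by
$$
x=\sum_{l<d}y_l\mathsf t_l+y_d\frac{\nu}{N\cdot\nu},\qquad p_l=\mathsf t_l\cdot k\quad(l<d),\qquad p_d=\frac{\nu\cdot k}{N\cdot\nu}.
$$
Both changes of coordinates preserve volume, and $x\cdot k=y\cdot p$. The tangent planes are $N^\perp=\{y_d=0\}$ and $\nu^\perp=\{p_d=0\}$. On them, the maps $x\mapsto y'$ and $k\mapsto p'$ have Jacobians $1$ and $|N\cdot\nu|$.

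Hence, in sufficiently small convex cylinders around $x_0$ and $k_0$,
$$
\Omega=\{y_d>\beta(y')\},\qquad F=\{p_d=\Phi(p')\},\qquad|\nabla\beta|,|\nabla\Phi|\le\eta,
$$
and $dy'\,dp'\ge(1-\eta)|N(x)\cdot\nu(k)|\,d\sigma(x)\,d\sigma(k)$. We call such a pair of cylinders a chart. The $+$ side of $F$ is $\{p_d>\Phi\}$ if $N\cdot\nu>0$, and $\{p_d<\Phi\}$ otherwise.

*Patches.* Choose compact subsets of almost full measure in $F$ and in the $C^1$ part of $\partial\Omega$. In their product, the set where $|N\cdot\nu|$ is at least a small fixed positive number is compact and is covered by charts. Cut both compact subsets into finitely many disjoint compact pieces of small diameter, again losing arbitrarily little measure. Keep the products of pieces that meet this set. By the Lebesgue number lemma, each lies in a chart.

This gives finitely many pairwise disjoint compact products $\Sigma_s\times F_s$, each with its own chart, such that
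$$
(2\pi)^{1-d}\sum_s|Y_s|\,|P_s|\min_{F_s}w>W.\tag{8}
$$
Here $Y_s$ and $P_s$ are the images of $\Sigma_s$ and $F_s$ under $y'$ and $p'$. Let $F_0$ be a compact neighbourhood of $\bigcup F_s$ in $F$.

*The index set.* An element $i\in I$ consists of:

- a patch $s$;
- an integer power $\ell$ of $4e^T$ with $\log\xi\le\ell\le\xi/\log\xi$;
- a cube $Q=y'_Q+[0,\ell)^{d-1}$, with $y'_Q\in\ell\mathbb Z^{d-1}$, that meets $LY_s$;
- a point $p'_i\in\frac{2\pi}\ell\mathbb Z^{d-1}$ such that $p_i'+[0,2\pi/\ell)^{d-1}$ meets $P_s$.

Let $k_i\in F$ have coordinates $(p_i',\Phi(p_i'))$. Its distance from $F_s$ is $o(1)$. For each $s$ and $\ell$ there are at least $(L/2\pi)^{d-1}|Y_s||P_s|$ indices, and at most $O(L^{d-1})$. There are $(1+o(1))\log\xi/(T+\log4)$ values of $\ell$. So (8) gives (P1).

*The packets.* Put
$$
f_{it}(x)=\ell^{-d/2}e^{ik_i\cdot x}\,1_Q(y')\,\varphi_t\Big(\frac{y_d-L\beta(y_Q'/L)}\ell\Big),
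$$
and define $g_{it}$ in the same way with $\psi_t$. In charts with $N\cdot\nu<0$, use $\overline{\varphi_t}$ and $\overline{\psi_t}$ instead.

The supports lie within distance $o(L)$ of $L\Sigma_s$. On $Q$, the function $L\beta(y'/L)$ varies by at most $\ell/2$. Therefore $f_{it}$ and $g_{it}$ are supported where
$$
\ell/2\le\pm\big(y_d-L\beta(y'/L)\big)<2e^T\ell,
$$
with the upper sign for $f_{it}$. This proves (P2). It also shows that, within one patch, packets with different $(\ell,Q)$ have disjoint supports.

In the variable $\zeta=\ell(p-p(k_i))$, the Fourier mass distributions of the packets belong to a fixed finite family. Since $\ell\to\infty$, (P4) follows.

If $N\cdot\nu>0$, the distribution for $u_{it}^\pm$ is (6). Inside the chart, (7) implies
$$\pm(p_d-\Phi(p'))>\eta/\ell\ge\eta(\log\xi)/\xi .$$
This proves (P5). If $N\cdot\nu<0$, complex conjugation reflects $\zeta_d$, and the same conclusion holds.

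For fixed $(s,\ell,Q)$, packets with different $p_i'$ are orthogonal, by integration in $y'$. So the packets of one patch are the columns of an isometry $V_s$, and $\|V\|=O(1)$.

Let $s\ne s'$. If $\Sigma_s\cap\Sigma_{s'}=\emptyset$, then $V_s^*V_{s'}=0$ for large $L$. Otherwise $F_s\cap F_{s'}=\emptyset$. Let $\Pi$ be the Fourier projection onto a neighbourhood of $F_s$ at positive distance from $F_{s'}$. By (P4),
$$\|V_s^*V_{s'}\|_2\le\|(1-\Pi)V_s\|_2+\|\Pi V_{s'}\|_2=o(|I|^{1/2}).$$

At a given point $x$, each patch has at most one contributing pair $(\ell,Q)$. It contributes $O(\ell^{d-1})$ packets, each of squared modulus at most $\ell^{-d}$. The last sum in (P3) is thus $O(1/\log\xi)$.

*The lattice.* Identify the momentum torus with a cube $\mathcal B$ of side $2\pi$, slightly shifted from $[-\pi,\pi]^d$ so that $\sigma(F\cap\partial\mathcal B)=0$. Carry out the construction above with $F_0$ in the interior of $\mathcal B$.

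Let $J:L^2(\mathbb R^d)\to\ell^2(\mathbb Z^d)$ average over the unit cubes centred at lattice points. It is a contraction. If $\hat f$ is supported in $\mathcal B$, then
$$\widehat{Jf}=\varpi\hat f,\qquad \varpi(k)=\prod_l\frac{\sin(k_l/2)}{k_l/2},$$
and $\varpi$ is bounded below on $\mathcal B$.

Replace each packet $f$ with index $i$ by $Jf/\varpi(k_i)$. This preserves (P2) and the first and third bounds in (P3). By (P4), the new Fourier transform, extended by zero outside $\mathcal B$, differs from the old one by $o(1)$ in $L^2(\mathbb R^d)$. Hence (P4), (P5) and the second bound in (P3) are preserved as well. ∎

## 4. Proof of Theorem 2(b)

Let $w=\|\Delta\|_2^2$. We may assume $\mathcal W[w]>0$. Apply Proposition 6 with $\xi=L$ and $K=0$, and define the $q\times q$ matrices
$$\Xi_{it}=\int\overline{\hat f_{it}(k)}\,n(k)\,\hat g_{it}(k)\,dk .$$
By (P4), replacing $n$ by $n_+(k_i)+\Delta(k_i)1_{D_i^-}$ changes $\Xi_{it}$ by $o(1)$. The constant term contributes nothing, because $f_{it}\perp g_{it}$.

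Since $g_{it}=\sqrt{1-\lambda_t}\,u_{it}^--\sqrt{\lambda_t}\,u_{it}^+$, property (P5) gives
$$
\big|\langle\hat f_{it},1_{D_i^-}\hat g_{it}\rangle-\sqrt{\lambda_t(1-\lambda_t)}\big|\le4T^{-1/2}+o(1).
$$
So the block diagonal matrix $\Xi=\bigoplus\Xi_{it}$ satisfies
$$
\|\Xi\|_2^2\ge\sum_iw(k_i)\sum_t\big(\lambda_t(1-\lambda_t)-4T^{-1/2}\big)-o(|I|).\tag{9}
$$

Let $V_f$ and $V_g$ be the operators with columns $f_{it}$ and $g_{it}$, tensored with the identity of $\mathbb C^q$. Put $\gamma_\times=1_{L\Omega}\,\gamma\,1_{(L\Omega)^c}$. Then
$$
\|\Xi\|_2^2=\operatorname{tr}(\Xi^*V_f^*\gamma_\times V_g)\le\|\gamma_\times\|_2\,\|V_f\Xi V_g^*\|_2 .
$$
Since $\|\Xi\|=O(1)$, (P3) gives $\|V_f\Xi V_g^*\|_2^2=\|\Xi\|_2^2+o(|I|)$. Hence $\|\gamma_\times\|_2^2\ge\|\Xi\|_2^2-o(|I|)$.

Combine this with (9), (P1) and (5). Letting $L\to\infty$, then $T\to\infty$ and $W\uparrow\mathcal W[w]$, we obtain
$$\liminf_{L\to\infty}\frac{\|\gamma_\times\|_2^2}{L^{d-1}\log L}\ge\frac{\mathcal W[w]}{4\pi^2}.$$
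Part (a) completes the proof. ∎

## 5. Extracting exact modes from a local field

A *local field* $O$ is the family of translates $O_{x\mu}$ of $q$ odd operators $O_{0\mu}$ supported in a box $[-R,R]^d$. Put $O(f)=\sum\overline{f_{x\mu}}\,O_{x\mu}$. Odd operators with disjoint supports anticommute, so
$$
\|O(f)\|^2\le\|\{O(f),O(f)^*\}\|\le2q(4R+1)^d\max_\mu\|O_{0\mu}\|^2\,\|f\|^2.\tag{10}
$$
Given a state $\omega$, define one-particle operators $0\le m\le a$ by
$$
\omega(\{O(f),O(g)^*\})=\langle f,ag\rangle,\qquad\omega(O(g)^*O(f))=\langle f,mg\rangle .
$$
We consider two situations.

**(A)** The state $\omega$ is pure, translation invariant and gauge invariant. The local field $O$ lowers the particle number by one. Neither depends on $L$.

**(B)** $O=c$, so that $a=1$ and $m=\gamma$. The state is arbitrary and may depend on $L$.

In situation (A), the translates $X_x$ of an even local operator with $\omega(X_0)=0$ satisfy
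$$
\omega(X_0X_x)\to0\qquad(|x|\to\infty).\tag{11}
$$
Indeed, in the irreducible GNS representation, every weak limit point of $X_x$ commutes with the algebra. It is therefore a scalar, and this scalar is $0$.

**Proposition 7.** *Assume (A) or (B). For each $L$, let $f_j,g_j\in\ell^2(\mathbb Z^d;\mathbb C^q)$, $1\le j\le M$, be finitely supported vectors satisfying (P2), and let $\lambda_j\in[0,1]$. Suppose that the matrix $V$ with these $2M$ columns satisfies*
$$
\|V\|=O(1),\qquad\|V^*aV-1\|_2^2=o(M),\qquad\kappa=o(1),\tag{12}
$$
*where $\kappa$ is the largest Euclidean norm of a row of $V$. With $u_j^\pm$ as in (4), put*
$$
\delta=\frac1M\sum_j\Big(\langle u_j^-,(a-m)u_j^-\rangle+\langle u_j^+,mu_j^+\rangle\Big).
$$
*Then, with an absolute constant $C_0$,*
$$
S_L\ge\sum_jh(\lambda_j)-C_0M\delta^{1/4}-o(M).
$$

*Proof.* **Step 1: the unitary.** Write $\mathbf x=(x,\mu)$, and let $o_l=\sum_{\mathbf x}\overline{V_{\mathbf xl}}\,O_{\mathbf x}$ for $1\le l\le2M$. Adjoin new fermion modes $b_1,\dots,b_{2M}$ in their vacuum state, and let $\Psi$ be the GNS vector of the product state. Put
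$$
\mathcal K=\sum_l(b_l^*o_l-o_l^*b_l),\qquad X(s)=e^{-s\mathcal K}Xe^{s\mathcal K}.
$$
The operator $\mathcal K$ is even and anti-self-adjoint. A direct computation gives $[b_l,\mathcal K]=o_l$ and $[o_l,\mathcal K]=-b_l-\mathcal R_l$, where
$$
\mathcal R_l=\sum_{l'}\big(\{o_l,o_{l'}^*\}-\delta_{ll'}\big)b_{l'}+\sum_{l'}\{o_l,o_{l'}\}\,b_{l'}^* .
$$
Thus $b_l''(s)+b_l(s)=-\mathcal R_l(s)$, and
$$
b_l(\pi/2)=o_l-\int_0^{\pi/2}\cos s\;\mathcal R_l(s)\,ds.\tag{13}
$$

**Step 2: the remainder.** Let $X^\#$ denote either $X$ or $X^*$. We claim that
$$
\sum_l\|\mathcal R_l^\#(s)\Psi\|^2=o(M)\qquad\text{uniformly for }0\le s\le\pi/2.\tag{14}
$$

We have $\omega(\{o_l,o_{l'}^*\})=(V^*aV)_{ll'}$ and $\omega(\{o_l,o_{l'}\})=0$. These expectations contribute $\sum_{l'}(V^*aV-1)_{ll'}b_{l'}$ to $\mathcal R_l$. The squared norms of these operators sum to $\|V^*aV-1\|_2^2=o(M)$. In situation (B) the anticommutators are scalars, so (14) is proved.

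In situation (A) it remains to treat the centred anticommutators. Expand them in the centred operators $\{O_{x\mu},O^\#_{x+z,\mu'}\}$, which vanish unless $|z|_\infty\le2R$. Split the sum according to $(\mu,\mu',z)$, into real and imaginary parts, and according to the class of $x$ modulo $(6R+1)\mathbb Z^d$. This writes the rest of $\mathcal R_l$ as a bounded number of terms of the form
$$
Y_l=\sum_{l'}E_{ll'}\,b_{l'}^\#,\qquad E_{ll'}=\sum_xP_{xl}P'_{xl'}X_x .
$$
Here $x$ runs over one residue class. The $X_x$ are translates of one even, self-adjoint, local operator of mean zero, and their supports are disjoint. The matrices $P,P'$ have norm $O(1)$ and rows of norm at most $\kappa$.

The $X_x$ commute with each other and with the new modes. Hence
$$\{Y_l,Y_l^*\}=\sum_{l'}E_{ll'}^*E_{ll'} .$$
It therefore suffices to show that $\sum_{l,l'}\|E_{ll'}(s)\Psi\|^2=o(M)$.

At $s=0$,
$$
\sum_{l,l'}\|E_{ll'}\Psi\|^2=\sum_{x,y}(PP^*)_{yx}\,(P'P'^*)_{yx}\,\omega(X_xX_y).
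$$
Fix $R'\ge1$. For the terms with $|x-y|\le R'$, use
$$|(P'P'^*)_{yx}|\le\kappa^2,\qquad 2|(PP^*)_{yx}|\le(PP^*)_{xx}+(PP^*)_{yy},\qquad \operatorname{tr}PP^*=O(M).$$
For the other terms, use the Cauchy–Schwarz inequality and $\|PP^*\|_2^2,\|P'P'^*\|_2^2=O(M)$. The sum is at most
$$
CM\Big(R'^d\kappa^2+\sup_{|z|>R'}|\omega(X_0X_z)|\Big).
$$
Letting $L\to\infty$ and then $R'\to\infty$, we see from (11) and (12) that it is $o(M)$.

For $s>0$, write
$$\mathcal K=\sum_{\mathbf x}(\tilde b_{\mathbf x}^*O_{\mathbf x}-O_{\mathbf x}^*\tilde b_{\mathbf x}),\qquad \tilde b_{\mathbf x}=\sum_lV_{\mathbf xl}b_l,\qquad\|\tilde b_{\mathbf x}\|\le\kappa .$$
Only boundedly many terms fail to commute with $X_x$. So $\|[X_x,\mathcal K]\|\le C\kappa$, and the vectors $\Theta_x=(X_x(s)-X_x)\Psi$ have norm at most $C\kappa$. Consequently
$$
\sum_{l,l'}\|(E_{ll'}(s)-E_{ll'})\Psi\|^2=\sum_l\sum_{l'}\Big\|\sum_xP'_{xl'}\,P_{xl}\Theta_x\Big\|^2\le\|P'\|^2\sum_{l,x}|P_{xl}|^2\|\Theta_x\|^2\le C\kappa^2M .
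$$
This proves (14). Together with (13), it gives
$$
\sum_l\|(b_l(\pi/2)-o_l)^\#\Psi\|^2=o(M).\tag{15}
$$

**Step 3: the pairs.** Let $\omega'(X)=\langle\Psi,X(\pi/2)\Psi\rangle$, and write $S'$ for entropies in this state. Let $\mathsf A_j$ and $\mathsf B_j$ be the new modes attached to $f_j$ and $g_j$. Let $b_j^\pm$ be the combinations (4) of their annihilation operators, and put
$$p_j=\omega'\big(b_j^-(b_j^-)^*\big)+\omega'\big((b_j^+)^*b_j^+\big).$$
We have $\|O(u)^*\Psi\|^2=\langle u,(a-m)u\rangle$ and $\|O(u)\Psi\|^2=\langle u,mu\rangle$. So (15) gives
$$\sum_jp_j\le2M\delta+o(M).$$

Consider the pure state of $\mathsf A_j\mathsf B_j$ in which $b_j^-$ is occupied and $b_j^+$ is empty. Its marginals have entropy $h(\lambda_j)$. It has probability at least $1-p_j$ in $\omega'$, so its trace distance from the restriction of $\omega'$ is at most $\sqrt{p_j}$. In dimension at most four, entropy is Hölder continuous with exponent $\frac12$. Hence, with an absolute constant $C$,
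$$
S'(\mathsf B_j)-S'(\mathsf A_j\mathsf B_j)\ge h(\lambda_j)-Cp_j^{1/4}.\tag{16}
$$

**Step 4: adding the pairs.** Let $\mathsf A=\bigcup\mathsf A_j$ and $\mathsf B=\bigcup\mathsf B_j$. By (P2), for large $L$ the operator $\mathcal K$ is the sum of an even operator on $\Lambda_L\mathsf A$ and an even operator on $\Lambda_L^c\mathsf B$. These commute, and the new modes start in a pure product state. Hence $S'(\Lambda_L\mathsf A)=S_L$.

Strong subadditivity and weak monotonicity hold for even fermionic states. To see this, order the three sets of modes consecutively and apply the Jordan–Wigner transformation; all the entropies involved become those of ordinary partial traces.

Weak monotonicity gives
$$S'(\Lambda_L\mathsf A)+S'(\mathsf A\mathsf B)\ge S'(\Lambda_L)+S'(\mathsf B).$$
The chain rule and strong subadditivity give $S'(\mathsf A|\mathsf B)\le\sum_jS'(\mathsf A_j|\mathsf B_j)$ for the conditional entropies. Therefore
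$$
S_L\ge S'(\mathsf B)-S'(\mathsf A\mathsf B)\ge\sum_j\big[S'(\mathsf B_j)-S'(\mathsf A_j\mathsf B_j)\big].
$$
Now apply (16) and the concavity of $p\mapsto p^{1/4}$. ∎

## 6. Fermi liquids

### 6.1 The spectral function

Let $\alpha_t^R$ be the dynamics generated by the terms of $H$ supported in $[-R,R]^d$. The Lieb–Robinson bound for fermions [NSY] gives constants $C,v$ such that
$$
\|\alpha_t(c_{0\mu})-\alpha_t^R(c_{0\mu})\|\le Ce^{v|t|-R}.\tag{17}
$$
So $\omega(\{\alpha_t(c_{x\mu}),c_{0\mu'}^*\})$ is summable in $x$, locally uniformly in $t$. Its Fourier series is jointly continuous in $(k,t)$, positive definite in $t$, and equal to the identity at $t=0$. By the theorems of Bochner and Lévy, $A_k$ exists for every $k$, satisfies $A_k(\mathbb R)=1$, and is weakly continuous in $k$.

Let $\Psi$ now be the GNS vector of the ground state, and $\mathsf H\ge0$ the GNS Hamiltonian, with $\mathsf H\Psi=0$ [BR, §5.3.3]. For a bounded Borel function $\phi$,
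$$
\int\hat f(k)^*\Big(\int\phi\,dA_k\Big)\hat f(k)\,dk=\langle c(f)^*\Psi,\phi(\mathsf H)c(f)^*\Psi\rangle+\langle c(f)\Psi,\phi(-\mathsf H)c(f)\Psi\rangle.\tag{18}
$$
In particular,
$$
A_k((-\infty,0))\le n(k)\le A_k((-\infty,0])\qquad\text{for almost every }k.\tag{19}
$$

The following lemma connects (2) with the usual description of a Fermi liquid. It is not needed in the proof of Theorem 1.

**Lemma 8.** *Let $\varepsilon$ be continuous near $F$, zero on $F$, and of strict sign $\pm$ on the $\pm$ side. Suppose that for every $k\in F$ the matrix $(i\eta-\varepsilon(k'))\,G(k',i\eta)$ has a limit as $k'\to k$ and $\eta\downarrow0$ jointly. Then $n$ has one-sided limits on $F$, and $\Delta=Z$.*

*Proof.* Taking $k'=k$ shows that the limit is $Z(k)$. By testing against a unit vector, we may assume that the $A_k$ are scalar probability measures.

Let $k'\to k$ from the $+$ side. The image of $A_{k'}$ under $E\mapsto E/\varepsilon(k')$ has Stieltjes transform converging to $Z(k)/(z-1)$ on the positive imaginary axis. So it converges vaguely to $Z(k)\delta_1$. It follows that $\liminf A_{k'}((0,E))\ge Z(k)$ for every $E>0$.

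Weak continuity gives $\liminf A_{k'}(J)\ge A_k(J)$ for open sets $J$. Taking $J=(E,\infty)$ with $E\downarrow0$, and $J=(-\infty,0)$, we get
$$
\liminf A_{k'}((0,\infty))\ge A_k([0,\infty)),\qquad\liminf A_{k'}((-\infty,0))\ge A_k((-\infty,0)).
$$
By (19), $n_+(k)=A_k((-\infty,0))$. In the same way, $n_-(k)=A_k((-\infty,0])$. ∎

### 6.2 A local field with almost unit jump

For a translation-invariant state, $a$ and $m$ are Fourier multipliers, and $a(k)$ is a trigonometric polynomial.

**Lemma 9.** *Let $\omega$ be a Fermi liquid along $F$ with $r$ species. Let $F_0\subset F$ be compact and $\delta_0>0$. There are a local field $O$ as in (A), a radius $\rho>0$, and vectors $v_1(k),\dots,v_r(k)\in\mathbb C^q$, bounded uniformly in $k\in F_0$, with the following properties. First, $v_\mu(k)^*a(k)v_{\mu'}(k)=\delta_{\mu\mu'}$. Second, for almost every $k'\in B(k,\rho)$,*
$$
\begin{aligned}
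v_\mu(k)^*(a-m)(k')\,v_\mu(k)&\le\delta_0&&\text{if $k'$ is on the $-$ side},\\
v_\mu(k)^*m(k')\,v_\mu(k)&\le\delta_0&&\text{if $k'$ is on the $+$ side}.
\end{aligned}
$$

*Proof.* By (2), $Z=\Delta$ is continuous on $F$. So its $r$-th largest eigenvalue is at least some $z_0>0$ on $F_0$.

For $\tau>0$ put
$$
\tilde O_{x\mu}=\frac1{\sqrt{2\pi}\,\tau}\int e^{-t^2/2\tau^2}\alpha_t(c_{x\mu})\,dt,
$$
and let $\tilde a,\tilde m$ be the corresponding multipliers. We have $\tilde O(f)^\#\Psi=e^{-\tau^2\mathsf H^2/2}c(f)^\#\Psi$. Hence (18) and $\mathsf H\ge0$ give
$$
\tilde a(k)=\int e^{-\tau^2E^2}A_k(dE),\qquad n(k)-\tilde m(k)=\int_{E<0}(1-e^{-\tau^2E^2})\,A_k(dE).
$$
The function $(1-e^{-\tau^2E^2})1_{\{E<0\}}$ is bounded and continuous. Therefore $n-\tilde m$ is continuous in $k$, and $\tilde m$ has one-sided limits on $F$ with the same jump as $n$. By (2),
$$
(\tilde a-\tilde m_-)+\tilde m_+=\tilde a-Z\qquad\text{on }F.
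$$
Both terms on the left are nonnegative matrices. The right side is continuous and decreases to $0$ as $\tau\to\infty$. By Dini's theorem we can fix $\tau$ so that it is at most $z_0\delta_0/8$ on $F_0$.

Next choose $\rho$ so that, within distance $\rho$ of $F_0$,
$$\tilde a-\tilde m\le z_0\delta_0/4\ \text{ on the $-$ side},\qquad \tilde m\le z_0\delta_0/4\ \text{ on the $+$ side}.$$

Define $O^R_{0\mu}$ like $\tilde O_{0\mu}$, with $\alpha_t^R$ in place of $\alpha_t$. Its translates form a local field that lowers the particle number by one. By (17), $\|O^R_{0\mu}-\tilde O_{0\mu}\|\le C_\tau e^{-R}$. Applying (10) to the successive differences $O^{R+1}-O^R$ and summing, we get
$$\sup_{\|f\|=1}\|O^R(f)-\tilde O(f)\|\to0\qquad(R\to\infty).$$
So the multipliers of $O^R$ converge to $\tilde a$ and $\tilde m$ in $L^\infty$.

Take $O=O^R$ with $R$ large. Then the two bounds above hold for $a$ and $m$ with $z_0\delta_0/2$ in place of $z_0\delta_0/4$, and $a\ge Z-z_0/2$ on $F_0$. In particular, the $r$ largest eigenvalues of $a(k)$ are at least $z_0/2$. Take corresponding orthonormal eigenvectors and divide each by the square root of its eigenvalue. The resulting vectors $v_\mu(k)$ satisfy $|v_\mu(k)|^2\le2/z_0$ and have the stated properties. ∎

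### 6.3 Proof of Theorem 1

Fix $0<W<\mathcal W$ and a large $T$. Apply Proposition 6 with $w=1$, $\xi=L$ and $K=0$. Then apply Lemma 9 to the resulting set $F_0$, with $\delta_0=1/T$. For $j=(i,t,\mu)$ with $\mu\le r$, put
$$
f_j=f_{it}\otimes v_\mu(k_i),\qquad g_j=g_{it}\otimes v_\mu(k_i),\qquad\lambda_j=\lambda_t .
$$
There are $M=r|I||\mathcal T|$ such indices.

We check (12). The first and third conditions follow from (P3), because the $v_\mu$ are bounded. For each $i$, the vectors $z_{i\mu}=a(k_i)^{1/2}v_\mu(k_i)$ are orthonormal. By (P4) and the continuity of $a$,
$$\|a^{1/2}f_j-f_{it}\otimes z_{i\mu}\|=o(1),\qquad\|a^{1/2}g_j-g_{it}\otimes z_{i\mu}\|=o(1).$$
By (P3), the Gram matrix of the vectors $f_{it}\otimes z_{i\mu}$ and $g_{it}\otimes z_{i\mu}$ is bounded, and is within $o(M^{1/2})$ of the identity in Hilbert–Schmidt norm. This gives the second condition.

We next estimate $\delta$. With $v=v_\mu(k_i)$,
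$$\langle u_j^-,(a-m)u_j^-\rangle=\int|\hat u_{it}^-(k)|^2\,v^*(a-m)(k)v\,dk .$$
By Lemma 9, the set $D_i^-$ contributes at most $1/T+o(1)$. On its complement use $a-m\le a$. By (P4), replacing $v^*a(k)v$ by $v^*a(k_i)v=1$ costs $o(1)$. By (P5), the complement then contributes at most $7/T+o(1)$. The same estimates apply to $\langle u_j^+,mu_j^+\rangle$. Hence $\delta\le16/T+o(1)$.

Proposition 7 now gives
$$
S_L\ge r|I|\Big(\sum_th(\lambda_t)-2C_0|\mathcal T|\,T^{-1/4}-o(1)\Big).
$$
By (5), $|\mathcal T|T^{-1/4}=O(T^{7/8})$. With (P1), we conclude that
$$
\liminf_{L\to\infty}\frac{S_L}{L^{d-1}\log L}\ge rW\,\frac{T/12-o(T)}{T+2},\tag{20}
$$
where $o(T)$ refers to $T\to\infty$. Let $T\to\infty$ and $W\uparrow\mathcal W$. ∎

## 7. Proof of Theorem 3

### 7.1 Lower bound

A ground state of $H=H_0+UH_1$ satisfies $\omega(X^*[H,X])\ge0$ for every local $X$ [BR, §5.3.3]. Take $X=c(f)$ with $f$ finitely supported. We have $[H_0,c(f)]=-c(\varepsilon f)$. The operators $[H_1,c_{x\mu}]$ form a local field, so $\|[H_1,c(f)]\|\le C\|f\|$ by (10). The Cauchy–Schwarz inequality gives
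$$
\operatorname{Re}\langle\varepsilon f,\gamma f\rangle\le C|U|\,\|f\|\,\langle f,\gamma f\rangle^{1/2}.
$$
By continuity this holds for all $f$.

For $E>0$, let $\Pi_\pm$ be the Fourier projection onto $\{\pm\varepsilon\ge E\}$. Put $g=\|\Pi_+\gamma\Pi_+\|$. Insert approximate eigenvectors of $\Pi_+\gamma\Pi_+$ for the value $g$, chosen in the range of $\Pi_+$. This gives $Eg\le C|U|\sqrt g$. The same argument with $X=c(f)^*$ applies to $1-\gamma$. Hence
$$
\|\Pi_+\gamma\Pi_+\|\le(CU/E)^2,\qquad\|\Pi_-(1-\gamma)\Pi_-\|\le(CU/E)^2.\tag{21}
$$

Orient $F$ by $\nabla\varepsilon$. Apply Proposition 6 with $w=1$ and $\xi=\min(L,1/|U|)$, and tensor the packets with the standard basis of $\mathbb C^q$. We are in situation (B), and (12) follows from (P3).

Take $E=C\sqrt T/\xi$, so that both norms in (21) are at most $1/T$. Since $0$ is a regular value of $\varepsilon$, we can fix $K$ so that $D_i^\pm\subset\{\pm\varepsilon\ge E\}$. Then, by (P5),
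$$
\langle u_j^+,\gamma u_j^+\rangle\le2\|\Pi_+\gamma\Pi_+\|\,\|u_j^+\|^2+2\|(1-\Pi_+)u_j^+\|^2\le16/T+o(1).
$$
The same bound holds for $\langle u_j^-,(1-\gamma)u_j^-\rangle$. So $\delta\le32/T+o(1)$. The lower bound follows from Proposition 7 exactly as in (20), with $r=q$ and $\log\xi$ in place of $\log L$.

### 7.2 Upper bound

Assume the additional hypotheses, and write $\Lambda=\Lambda_L$. Subadditivity over the eigenmodes of $1_\Lambda\gamma1_\Lambda$ gives
$$S_L\le\operatorname{tr}h(1_\Lambda\gamma1_\Lambda).$$

For a compact operator $X$ with singular values $s_j(X)$, put $[X]=\sum_js_j(X)^{2/3}$. This functional is subadditive. If $0\le X,Y\le1$ and $[X],[Y]<\infty$, then
$$
|\operatorname{tr}h(X)-\operatorname{tr}h(Y)|\le\|h'\|_{L^3(0,1)}\,[X-Y].\tag{22}
$$
Indeed, the difference of traces is the integral of $h'$ against the spectral shift function, whose $L^{3/2}$ norm is at most $[X-Y]$ by [CHN, Theorem 2.1].

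*Removing the interaction.* Let $\Gamma=\{\varepsilon<0\}$, and let $\gamma^0$ be the multiplier $1_\Gamma$. By (21) and $|U|\le1/L$, the operator $\gamma-\gamma^0$ is a difference of two nonnegative multipliers, each at most $C\mathsf w$, where
$$\mathsf w(k)=(1+L^2\varepsilon(k)^2)^{-1}.$$
Hence $[1_\Lambda(\gamma-\gamma^0)1_\Lambda]\le C[\chi\mathsf w\chi]$. Here $\chi(x)=\chi_0(x/L)$, with $\chi_0$ real, smooth, compactly supported and equal to $1$ on $\Omega$.

Let $(e_p)$ be the plane-wave basis of a lattice box that contains the support of $\chi$ and has side comparable to $L$. Since $\varepsilon$ is Lipschitz,
$$\mathsf w(k)\le C\,\mathsf w(p)(1+L|k-p|)^2 .$$
The rapid decay of $\hat\chi$ on the scale $1/L$ then gives $\langle\chi e_p,\mathsf w\chi e_p\rangle\le C\mathsf w(p)$. By concavity of $s\mapsto s^{2/3}$,
$$
[\chi\mathsf w\chi]\le C\sum_p\mathsf w(p)^{2/3}\le CL^d\int\mathsf w^{2/3}\,dk=O(L^{d-1}).
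$$
By (22), $S_L\le\operatorname{tr}h(1_\Lambda\gamma^01_\Lambda)+O(L^{d-1})$.

*Passing to the continuum.* The $q$ components of $\gamma^0$ are identical, so take $q=1$. Regard $\Gamma$ as a subset of $(-\pi,\pi)^d$, and let $P$ be the Fourier projection onto $\Gamma$ in $L^2(\mathbb R^d)$. Let $\mathcal E:L^2(\mathbb R^d)\to\ell^2(\mathbb Z^d)$ first apply a smooth Fourier multiplier, equal to $1$ on $\Gamma$ and compactly supported in $(-\pi,\pi)^d$, and then restrict to $\mathbb Z^d$.

Then $P\mathcal E^*\mathcal E=P$ and $\mathcal EP\mathcal E^*=\gamma^0$. So $1_\Lambda\gamma^01_\Lambda$ has the same nonzero eigenvalues as $P\mathcal E^*1_\Lambda\mathcal EP$, and
$$
P\mathcal E^*1_\Lambda\mathcal EP-P1_{L\Omega}P=P\mathcal E^*\,(1_\Lambda\mathcal E-\mathcal E1_{L\Omega})\,P .
$$
The kernel of $\mathcal E$ is a Schwartz function of $x-y$. Hence the norm of row $x$ of $1_\Lambda\mathcal E-\mathcal E1_{L\Omega}$ decays faster than any power of $1+\operatorname{dist}(x,\partial(L\Omega))$. Summing over rows gives $[1_\Lambda\mathcal E-\mathcal E1_{L\Omega}]=O(L^{d-1})$.

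The set $\Gamma$ is bounded with smooth boundary, and $\Omega$ is Lipschitz and piecewise $C^1$. For such sets the theorem of [LSS] states that
$$\operatorname{tr}h(P1_{L\Omega}P)=\big(\tfrac1{12}\mathcal W+o(1)\big)L^{d-1}\log L .$$
A second application of (22) gives the upper bound in (1). The matching lower bound was proved in Section 7.1. ∎

## References

[BKE] H. Bernigau, M. J. Kastoryano, J. Eisert, *Mutual information area laws for thermal free fermions*, arXiv:1301.5646.

[BR] O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed., Springer, 1997.

[CHN] J.-M. Combes, P. D. Hislop, S. Nakamura, *The $L^p$-theory of the spectral shift function, the Wegner estimate, and the integrated density of states for some random operators*, Commun. Math. Phys. 218 (2001), 113–130.

[DL] A. Deleporte, G. Lambert, *Widom's conjecture: variance asymptotics and entropy bounds for counting statistics of free fermions*, arXiv:2405.07796.

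[DSY] W. Ding, A. Seidel, K. Yang, *Entanglement entropy of Fermi liquids via multidimensional bosonization*, Phys. Rev. X 2 (2012), 011012.

[FDSS] S. Fournais, M. Dam Larsen, R. Seiringer, J. P. Solovej, *The Widom conjecture with optimal regularity assumptions*, as cited in [KD].

[FKT] J. Feldman, H. Knörrer, E. Trubowitz, *A two dimensional Fermi liquid. Part 1: Overview*, Commun. Math. Phys. 247 (2004), 1–47.

[GK] D. Gioev, I. Klich, *Entanglement entropy of fermions in any dimension and the Widom conjecture*, Phys. Rev. Lett. 96 (2006), 100503.

[GVV] D. Goderis, A. Verbeure, P. Vets, *Non-commutative central limits*, Probab. Theory Related Fields 82 (1989), 527–544.

[H+] J. Haegeman, S. Michalakis, B. Nachtergaele, T. J. Osborne, N. Schuch, F. Verstraete, *Elementary excitations in gapped quantum spin systems*, Phys. Rev. Lett. 111 (2013), 080401.

[HLS] R. Helling, H. Leschke, W. Spitzer, *A special case of a conjecture by Widom with implications to fermionic entanglement entropy*, Int. Math. Res. Not. 2011, 1451–1482.

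[IJK] A. R. Its, B.-Q. Jin, V. E. Korepin, *Entanglement in the XY spin chain*, J. Phys. A 38 (2005), 2975–2990.

[KD] A. Kulikov, M. Dam Larsen, *Sharp estimates for eigenvalues of localization operators with applications to area laws*, arXiv:2603.23832.

[LSS] H. Leschke, A. V. Sobolev, W. Spitzer, *Scaling of Rényi entanglement entropies of the free Fermi-gas ground state: a rigorous proof*, Phys. Rev. Lett. 112 (2014), 160403.

[LW] H. J. Landau, H. Widom, *Eigenvalue distribution of time and frequency limiting*, J. Math. Anal. Appl. 77 (1980), 469–481.

[Mi] A. B. Migdal, *The momentum distribution of interacting Fermi particles*, Sov. Phys. JETP 5 (1957), 333.

[MZ] P. Ma, D. Zheng, *Widom asymptotics for spatial compressions of Schrödinger spectral projections*, arXiv:2610.29076.

[NMS] R. Nandkishore, M. A. Metlitski, T. Senthil, *Orthogonal metals: the simplest non-Fermi liquids*, Phys. Rev. B 86 (2012), 045128.

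[NSY] B. Nachtergaele, R. Sims, A. Young, *Lieb–Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems*, Contemp. Math. 717 (2018), 93–115.

[So] A. V. Sobolev, *Pseudo-differential operators with discontinuous symbols: Widom's conjecture*, Mem. Amer. Math. Soc. 222 (2013), no. 1043.

[SSR] H. Shapourian, K. Shiozaki, S. Ryu, *Partial time-reversal transformation and entanglement negativity in fermionic systems*, Phys. Rev. B 95 (2017), 165101.

[Sw] B. Swingle, *Entanglement entropy and the Fermi surface*, Phys. Rev. Lett. 105 (2010), 050502; *Conformal field theory approach to Fermi liquids and other highly entangled states*, Phys. Rev. B 86 (2012), 035116.

[VMV] K. Van Acoleyen, M. Mariën, F. Verstraete, *Entanglement rates and area laws*, Phys. Rev. Lett. 111 (2013), 170501.

[VP] V. Vedral, M. B. Plenio, *Entanglement measures and purification procedures*, Phys. Rev. A 57 (1998), 1619–1633.

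[Wo] M. M. Wolf, *Violation of the entropic area law for fermions*, Phys. Rev. Lett. 96 (2006), 010404.
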